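\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools,times}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\dee}{\,\mathrm{d}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Small Partial Sums at and below the Critical Exponent]{Multiplicative Functions with Small Partial Sums: The Critical Exponent and Below}
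\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be multiplicative, with $|\Lambda_f|\leq D\Lambda$ and with partial sums $O(x/(\log x)^A)$. Sachpazis proved that if $A>D+1$, then $f(p)\approx-p^{i\gamma_1}-\dots-p^{i\gamma_m}$ on average. We prove this at the critical exponent $A=D+1$, and we show that it fails if the critical hypothesis is weakened by any factor tending to infinity. We then treat every $A>1$. On ranges $|\log(y/x)|\leq(\log x)^\alpha$, the values $f(p)$ agree on average with a combination of boundedly many characters $p^{i\gamma}$, with a saving of $(\log x)^{A-1-D\alpha-\eps}$ that is uniform in $f$. This exponent is optimal for all $D$, $A$ and $\alpha$ with $D\alpha<A-1$, and the $\eps$ cannot be removed.
\end{abstract}

\maketitle

\section{Introduction}

For a multiplicative function $f$, define $\Lambda_f$ by $f\cdot\log=\Lambda_f*f$. Given a real number $D>0$, let $\CF(D)$ be the class of those $f$ for which $|\Lambda_f|\leq D\Lambda$. If $f\in\CF(D)$ and $f(p)$ has average $v$ in a sufficiently strong sense, then the Landau--Selberg--Delange method (see \cite{GK}) evaluates $\sum_{n\leq x}f(n)$ with a main term $c\,x(\log x)^{v-1}/\Gamma(v)$. Since $|v|\leq D$, these sums can be of smaller order than $x/(\log x)^{D+1}$ only when $v$ is a non-positive integer.

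In the converse problem nothing is assumed about the average of $f(p)$. One asks what can be said about it for $f$ in the class $\CF(D,A)$ of functions $f\in\CF(D)$ that satisfy
\begin{equation}\label{small}
\Big|\sum_{n\leq x}f(n)\Big|\leq\frac{Kx}{(\log x)^A}\qquad(x\geq2)
\end{equation}
for some $K\geq1$. The answer expected for $D\in\N$ is that
\begin{equation}\label{limit}
\sum_{p\leq x}\Big(f(p)+\sum_{\gamma\in\Gamma}p^{i\gamma}\Big)\log p=o(x)\qquad(x\to\infty)
\end{equation}
for a multiset $\Gamma$ of at most $D$ real numbers. Koukoulopoulos \cite{K13} proved this for $D=1$ and $A>2$, Koukoulopoulos and Soundararajan \cite{KS} for $A>D+2$, and Sachpazis \cite{Sa} for $A>D+1$. Sachpazis also observed that \eqref{limit} can fail when $A<D+1$. Our first result settles the remaining exponent. It is new even for $D=1$.

\begin{theorem}\label{critical}
Let $D\in\N$ and $f\in\CF(D,D+1)$. Then \eqref{limit} holds for a multiset $\Gamma$ of at most $D$ real numbers.
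\end{theorem}

This contrasts with the recent structure theorem of Koukoulopoulos \cite{K26} for the sums $\sum\Re f(p)/p$, which holds for $A>D+1$ but, as noted there, is false for $A=D+1$.

Theorem \ref{critical} is part of a statement about all $A>1$. For such $A$, the series $L(s,f)=\sum f(n)n^{-s}$ and its derivatives of order $<A-1$ extend continuously to $\Re s\geq1$. For $\gamma\in\R$, let $m_\gamma$ be the least integer $j\in[0,A-1)$ with $L^{(j)}(1+i\gamma,f)\neq0$. If there is no such $j$, we call $\gamma$ \emph{flat} and put $m_\gamma=A-1$. Let $Z=\{\gamma:m_\gamma>0\}$ be the set of ordinates of the zeros on the line $\Re s=1$.

\begin{theorem}\label{zeros}
Let $D>0$, $A>1$ and $f\in\CF(D,A)$. Then $Z$ is finite and $\sum_{\gamma\in Z}m_\gamma\leq D$.
\begin{enumerate}
\item[(a)] If $A\geq D+1$, or if no ordinate is flat, then
\[\sum_{p\leq x}\Big(f(p)+\sum_{\gamma\in Z}m_\gamma p^{i\gamma}\Big)\log p=o(x).\]
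If $A=D+1$ and $\gamma$ is flat, we even have $\sum_{p\leq x}|f(p)+Dp^{i\gamma}|\log p=o(x)$.
\item[(b)] In all cases there are bounded functions $c_\gamma(x)$, equal to $m_\gamma$ unless $\gamma$ is flat, such that for each fixed $C>1$,
\[\max_{x\leq y\leq Cx}\Big|\sum_{p\leq y}\Big(f(p)+\sum_{\gamma\in Z}c_\gamma(x)p^{i\gamma}\Big)\log p\Big|=o(x).\]
\end{enumerate}
\end{theorem}

The main theorems of \cite{KS,Sa} are stated with error terms of the shape $C(f,T)x(\log x)^{-c}+xT^{-1/2+o(1)}$, for every $T$. As long as $C(f,T)$ is left unspecified, such a bound is equivalent to \eqref{limit}, because any bounded range of $x$ can be absorbed in $C(f,T)$. Among the results of \cite{K13,KS,Sa}, only the one for $D=1$ is uniform in $f$. The next theorem is uniform in $f$ and saves a power of $\log x$ throughout the range $A>1$.

\begin{theorem}\label{uniform}
Let $D>0$, $A>1$, $0<\alpha<1$ and $\eps>0$. There is $J=J(D,A,\alpha,\eps)$ with the following property. If $f\in\CF(D)$ satisfies \eqref{small} and $x\geq3$, then there are complex numbers $c_1,\dots,c_J\ll1$ and real numbers $\gamma_1,\dots,\gamma_J$ with $|\gamma_j|\leq(\log x)^A$ such that
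\[\sum_{p\leq y}\Big(f(p)+\sum_{j=1}^Jc_jp^{i\gamma_j}\Big)\log p\ll\frac{Ky}{(\log x)^{A-1-D\alpha-\eps}}\qquad\text{whenever}\quad|\log(y/x)|\leq(\log x)^\alpha.\]
The implied constants depend only on $D$, $A$, $\alpha$ and $\eps$.
\end{theorem}

In particular, for $y\in[x,2x]$ the saving is $(\log x)^{A-1-\eps}$, however large $D$ is. To show that these results are sharp, we put
\[\CE_J(f,x,\alpha)=\inf_{c_j\in\C,\ \gamma_j\in\R}\ \sup_{|\log(y/x)|\leq(\log x)^\alpha}\Big|\frac1y\sum_{p\leq y}f(p)\log p-\sum_{j=1}^Jc_jy^{i\gamma_j}\Big|.\]
By the prime number theorem, Theorem \ref{uniform} gives $\CE_J(f,x,\alpha)\ll K(\log x)^{-(A-1-D\alpha)+\eps}$.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[(a)] Let $D\in\N$, and let $\omega(x)\geq1$ tend to infinity. There is $f\in\CF(D)$ with $\sum_{n\leq x}f(n)\ll x\,\omega(x)/(\log x)^{D+1}$ such that $\sum_{p\leq x}(f(p)+\sum_jc_jp^{i\gamma_j})\log p$ is not $o(x)$ for any finite choice of constants $c_j\in\C$ and $\gamma_j\in\R$.
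\item[(b)] Let $D>0$, $A>1$ and $0<\alpha<1$, with $D\alpha<A-1$. For every $J\in\N$ there are $\eps>0$ and $f\in\CF(D,A)$ such that
\[\CE_J(f,x,\alpha)\gg(\log x)^{-(A-1-D\alpha)+\eps}\]
for a sequence of $x$ tending to infinity.
\end{enumerate}
\end{theorem}

Thus $x/(\log x)^{D+1}$ is the exact threshold for \eqref{limit}. In Theorem \ref{uniform} the exponent is optimal, and $J$ must tend to infinity as $\eps\to0$. Our proof gives $J\ll_{D,A,\alpha}\eps^{-3}$ for small $\eps$; we have not determined the true order of $J$. Since $\CE_J$ increases with $\alpha$, part (b) also shows that no power of $\log x$ can be saved when $D\alpha\geq A-1$.

\begin{remark}
The range $A>1$ cannot be extended. Take $x_i$ with $\sum_i(\log x_i)^{\alpha-1}<\infty$. Choose $\Lambda_f$ arbitrarily, subject to $|\Lambda_f|\leq D\Lambda$, on the ranges $|\log(n/x_i)|\leq(\log x_i)^\alpha$, and let it vanish elsewhere. Then $\sum_p|f(p)|/p<\infty$, so the standard bound
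\[\sum_{n\leq x}|f(n)|\ll\frac{x}{\log x}\exp\Big(\sum_{p\leq x}\frac{|f(p)|}{p}\Big)\]
of \cite[Theorem 14.2]{Kbook} shows that $f\in\CF(D,1)$.
\end{remark}

\subsection*{Notation and definitions}
We write $\br u=1+|u|$. The letter $c$ in $e^{-c\sqrt u}$ is a positive constant that may change from line to line. From Section 3 on, $*$ is additive convolution on $\R$, and an integrable function is identified with the measure that has it as density. For a measure $\nu$, we write $\|\nu\|_1$ for its total variation, $\hat\nu(t)=\int e^{-itu}\dee\nu(u)$, and $\exp\nu=\sum_{r\geq0}\nu^{*r}/r!$. The point mass at $u$ is $\delta_u$, and $\delta=\delta_0$. For an arithmetic function $g$ and for $\sigma\geq0$ we put
\[[g]=\sum_{n\geq1}\frac{g(n)}n\,\delta_{\log n},\qquad\ee_\sigma(u)=e^{-(1+\sigma)u}1_{u\geq0},\qquad\ee=\ee_0.\]
For a function $\phi$, let $\phi_H(u)=H^{-1}\phi(u/H)$ and $\phi_{H,\gamma}(u)=e^{i\gamma u}\phi_H(u)$. We fix a Schwartz function $\chi$ such that $0\leq\hat\chi\leq1$, $\hat\chi=1$ on $[-1,1]$, and $\hat\chi=0$ outside $[-2,2]$.

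\section{The Ideas Behind the Proofs}

In the variable $u=\log x$, the identity $f\log=\Lambda_f*f$ becomes a convolution equation whose kernel is the normalized partial sum of $f$. Away from flat zeros, Wiener's division theorem \cite{W} solves this equation. The same theorem is a familiar tool in the theory of Beurling primes; see \cite{V}.

At the critical exponent a flat zero may occur. We then cut the frequencies near it into dyadic blocks. The hypothesis $A=D+1$ is invariant under rescaling a block, so a uniform version of Wiener's theorem applies to all the blocks, and their contributions form a geometric series. The lower bound for $L(s,f)$ that this requires comes from the inequality $D+\Re(f(p)p^{-i\gamma})\geq0$, which was also exploited in \cite[Section 5]{KS}.

For Theorem \ref{uniform}, take $H$ slightly larger than $(\log x)^\alpha$. We discard the boundedly many intervals of frequencies, of length about $1/H$, on which the primes beyond $e^H$ are biased. This is a repulsion argument of the kind used in \cite{BGS}. On the remaining frequencies, an $L^2$ argument in the spirit of Hal\'asz (compare \cite{GHS}) shows that dividing by $L(s,f)$ costs little more than the factor $H^D$ coming from the small primes. We then express a high derivative of $L'/L$ through the quotients $L^{(j)}/L$, as in \cite{K13}. A finite difference in $s$ splits each quotient into two parts. One has small partial sums, and the other gains a power of $\log x$ for each derivative. No sieve is needed.

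\section{Auxiliary Results}

We use the prime number theorem in the form $\sum_{n\leq y}\Lambda(n)=y+O(ye^{-c\sqrt{\log y}})$. It implies that
\begin{equation}\label{pnt}
\sum_{p\leq y}p^{i\gamma}\log p=\frac{y^{1+i\gamma}}{1+i\gamma}+O\big(\br\gamma ye^{-c\sqrt{\log y}}\big).
\end{equation}
Given $f\in\CF(D,A)$ with $A>1$, we put $\lambda=[\Lambda_f]$ and
\[k(u)=([f]*\ee)(u)=e^{-u}\sum_{n\leq e^u}f(n),\qquad\ell(u)=(\lambda*\ee)(u)=e^{-u}\sum_{n\leq e^u}\Lambda_f(n).\]
Then $k(u)\ll K\br u^{-A}$ and $\ell(u)=e^{-u}\sum_{p\leq e^u}f(p)\log p+O(e^{-u/2})$. The Laplace transform of $k$ is
\[\Phi(s)=\int_0^\infty k(u)e^{-su}\dee u=\frac{L(1+s,f)}{1+s}\qquad(\Re s\geq0).\]
The definition of $m_\gamma$ and the logarithmic derivative of $\Phi$ give, respectively,
\begin{gather}
\int_0^\infty k(u)e^{-i\gamma u}u^j\dee u=0\quad\text{for all integers }0\leq j<m_\gamma,\label{moments}\\
uk=(\lambda+\ee)*k.\label{basic}
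\end{gather}

\begin{lemma}\label{smooth}
\begin{enumerate}
\item[(a)] Let $\nu$ be a measure on $[0,\infty)$ with $|\nu|\ll[\Lambda]+\mathrm du$. Then $|\nu|([u,u+h])\ll h+e^{-c\sqrt u}$ for $u\geq0$ and $0\leq h\leq1$. If $\phi$ is a Schwartz function with integral $1$, then for $0\leq\sigma\leq1$ and $T,u\geq1$,
\[(\nu*\ee_\sigma*\phi_{1/T})(u)=(\nu*\ee_\sigma)(u)+O_\phi(1/T+e^{-c\sqrt u}).\]
\item[(b)] If $|\nu|$ has mass $O(1)$ on unit intervals and $H\geq1$, then $(\nu*\chi_{H,\gamma})(u)=e^{i\gamma u}a(u)$, where $a^{(r)}\ll_rH^{-r}$ for all $r\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from the prime number theorem. It shows that $g=\nu*\ee_\sigma$ is bounded and that $g(u-v)-g(u)\ll|v|+e^{-c\sqrt u}$ for all $v$. Integrating against $\phi_{1/T}(v)$ proves (a). In (b) we have $a=(e^{-i\gamma u}\nu)*\chi_H$, and we differentiate $\chi_H$.
\end{proof}

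The next lemma is a uniform, weighted form of Wiener's division theorem. The proof is the classical one.

\begin{lemma}\label{wiener}
Let $B>1$, and let $\phi$ be a Schwartz function with $\hat\phi$ compactly supported. Suppose that $|g(u)|\leq C\br u^{-B}$, and that $|\hat g|\geq1/C$ on the support of $\hat\phi$. Then $\phi=g*w$ for a function $w$ with $w(u)\ll_{B,C,\phi}\br u^{-B}$.
\end{lemma}

\begin{proof}
Let $R$ be large in terms of $B$ and $C$. By a partition of unity depending only on $\phi$ and $R$, we may assume that $\hat\phi$ is supported in $[t_0-1/R,t_0+1/R]$, where $|\hat g(t_0)|\geq1/C$. After multiplying $g$ and $\phi$ by $e^{-it_0u}$, we may take $t_0=0$. Put $h=\chi_R-\hat g(0)^{-1}g*\chi_R$. Then $h(u)\ll_{B,C,R}\br u^{-B}$, and
\[\|h\|_1\leq C\int|g(v)|\,\|\chi_R(\cdot-v)-\chi_R\|_1\dee v\ll C^2\int\br v^{-B}\min\{1,|v|/R\}\dee v.\]
So $\|h\|_1\leq1/2$ for large $R$. If $v_1+\dots+v_n=u$, then $|v_i|\geq|u|/n$ for some $i$. Hence $h^{*n}(u)\ll n^{B+1}2^{-n}\br u^{-B}$. On the support of $\hat\phi$ we have $\hat g=\hat g(0)(1-\hat h)$, so we may take $w=\hat g(0)^{-1}\sum_{n\geq0}\phi*h^{*n}$.
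\end{proof}

For $A>D+1$ the following lemma is part of \cite[Proposition 2.4]{KS}, and we adapt the argument given there.

\begin{lemma}\label{count}
If $f\in\CF(D,A)$ and $A>1$, then $Z$ is finite and $\sum_{\gamma\in Z}m_\gamma\leq D$.
\end{lemma}

\begin{proof}
Let $\gamma\in Z$ and $\lceil m_\gamma\rceil-1\leq m<m_\gamma$. By \eqref{moments}, we may subtract from $e^{-\sigma u}$ its Taylor polynomial of degree $\lceil m_\gamma\rceil-1$ in the integral for $\Phi(\sigma+i\gamma)$. The difference is $O((\sigma u)^m)$, so $\Phi(\sigma+i\gamma)\ll_m\sigma^m$.

Now take distinct $\gamma_1,\dots,\gamma_r\in Z$ and $\eta>0$. They generate a free abelian group. Let $\mathcal B$ be a large box with respect to a basis of this group. Then
\[P(v)=\frac1{|\mathcal B|}\Big|\sum_{b\in\mathcal B}e^{ibv}\Big|^2=\sum_tw_te^{-itv}\]
is non-negative, with $w_t\geq0$, $w_0=1$ and $w_{\gamma_j}\geq1-\eta$. As $\sigma\to0^+$,
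\begin{align*}
\sum_tw_t\log|L(1+\sigma+it,f)|&=\sum_{n\geq2}\frac{\Re\Lambda_f(n)P(\log n)}{n^{1+\sigma}\log n}\\
&\geq-D\sum_tw_t\log|\zeta(1+\sigma+it)|\geq-D\log(1/\sigma)-O(1).
\end{align*}
Each term on the left is bounded above, so the left side is at most $-((1-\eta)\sum_jm_{\gamma_j}-o(1))\log(1/\sigma)$. Hence $\sum_jm_{\gamma_j}\leq D$. Finally, $m_\gamma\geq\min\{1,A-1\}$ on $Z$, so $Z$ is finite.
\end{proof}

The last lemma lets us replace the primes by a continuous measure in our examples.

\begin{lemma}\label{discrete}
Fix $C\geq1$, and let $2\leq W\leq X\leq W^C$. Let $a$ be smooth and supported in $[W,X]$, with $|a|\leq C$ and $|a'|\leq W^C$. Put
\[\beta=\sum_n\frac{a(\log n)\Lambda(n)}{n\log n}\,\delta_{\log n},\qquad\beta^\circ=\frac{a(v)}v\dee v.\]
Then $(\ee*(\exp\beta-\exp\beta^\circ))(u)\ll_Ce^{-c\sqrt W}e^{-u/X}1_{u\geq W}$.
\end{lemma}

\begin{proof}
The prime number theorem and partial summation show that $(\ee*(\beta-\beta^\circ))(u)$ vanishes for $u<W$ and is otherwise $\ll e^{-c\sqrt W}\min\{1,e^{X-u}\}\ll e^{-c\sqrt W}e^{-u/X}$. Moreover, $\exp\beta-\exp\beta^\circ=(\beta-\beta^\circ)*\nu$ with $\nu=\int_0^1\exp(\tau\beta+(1-\tau)\beta^\circ)\dee\tau$, and $\int e^{v/X}\dee|\nu|(v)\ll W^{O_C(1)}$.
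\end{proof}

\section{Proof of Theorems \ref{critical} and \ref{zeros}}

In this section implied constants may depend on $f$. Let $Z_0$ be the set of ordinates in $Z$ that are not flat, and put
\[\lambda_0=\lambda+\sum_{\gamma\in Z_0}m_\gamma e^{i\gamma u}1_{u\geq0}\dee u.\]

\begin{proposition}\label{regular}
Let $\phi$ be a Schwartz function such that the support of $\hat\phi$ is compact and contains no flat ordinate. Then $(\lambda_0*\phi)(u)\to0$ as $u\to\infty$.
\end{proposition}

\begin{proof}
Let $g$ be the function on $[0,\infty)$ with Laplace transform
\begin{equation}\label{gdef}
\Phi(s)\prod_{\gamma\in Z_0}\Big(\frac{s+1-i\gamma}{s-i\gamma}\Big)^{m_\gamma}\qquad(\Re s>0).
\end{equation}
By partial fractions, $g$ is a linear combination of $k$ and of the functions
\[\int_0^uk(v)(u-v)^{j-1}e^{i\gamma(u-v)}\dee v\qquad(\gamma\in Z_0,\ 1\leq j\leq m_\gamma).\]
By \eqref{moments}, the integral over $[0,u]$ is minus the integral over $[u,\infty)$, so it is $O(\br u^{j-A})$. Since $m_\gamma<A-1$ on $Z_0$, we get $g(u)\ll\br u^{-B}$ for some $B>1$. Letting $\Re s\to0$ in \eqref{gdef} shows that $\hat g$ vanishes only at flat ordinates. So Lemma \ref{wiener} gives $\phi=g*w$ with $w(u)\ll\br u^{-B}$.

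The logarithmic derivative of \eqref{gdef} gives $ug=(\lambda_0+r)*g$ for a function $r\ll\ee$. Hence $(\lambda_0*g)(u)\ll\br u^{1-B}$, and $\lambda_0*\phi=(\lambda_0*g)*w$ tends to $0$. Fubini's theorem applies because $|\lambda_0|$ has bounded mass on unit intervals.
\end{proof}

\begin{proposition}\label{flat}
Suppose that $A=D+1$ and that $0$ is flat. Then $\sum_{n\leq x}|\Lambda_f(n)+D\Lambda(n)|=o(x)$.
\end{proposition}

\begin{proof}
By Lemma \ref{count} we have $Z=\{0\}$, so $\lambda_0=\lambda$. Put $b=\Lambda_f+D\Lambda$. Then
\begin{equation}\label{pos}
\Re b\geq0\qquad\text{and}\qquad|b|^2\leq2D\Lambda\Re b.
\end{equation}
By the Cauchy--Schwarz inequality, it therefore suffices to prove that $\ell(u)\to-D$. Let $G(s)=\Phi(s)/s^D$. For small $s$ with $\Re s>0$,
\begin{equation}\label{euler}
G(s)=q(s)\exp\Big(\sum_{n\geq2}\frac{b(n)}{n^{1+s}\log n}\Big),
\end{equation}
where $q$ is holomorphic near $0$ and $q(0)=1$. In particular $M_H:=|G(1/H)|\geq1-o(1)$ as $H\to\infty$. Below, $H$ is large.

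\smallskip\noindent\emph{Step 1: rescaling.} Put $k^H(v)=H^{D+1}k(Hv)$, so that $k^H(v)\ll v^{-D-1}$ uniformly in $H$. For a smooth function $g$, let
\[E_g(v)=g(-v)-\sum_{j}\frac{g^{(j)}(0)}{j!}(-v)^j,\]
where the sum is over $0\leq j\leq D$ if $v\leq1$, and over $0\leq j<D$ if $v>1$. By \eqref{moments},
\begin{equation}\label{taylor}
\int_0^\infty k^H(v)g(-v)\dee v=a_Hg^{(D)}(0)+\int_0^\infty k^H(v)E_g(v)\dee v.
\end{equation}
Here $a_H=\frac{(-1)^D}{D!}\int_0^Hk(u)u^D\dee u$ if $D\in\N$. Otherwise $a_H=0$ and the term is omitted.

First take $g(v)=e^{zv}$ with $z\in\Omega=\{z:\Re z\geq0,\ 1/4\leq|z|\leq4\}$. The left side of \eqref{taylor} is $z^DG(z/H)$. We have $E_g(v)\ll v^{\lfloor D\rfloor+1}$ for $v\leq1$ and $E_g(v)\ll v^{\lceil D\rceil-1}$ for $v>1$, and these bounds are integrable against $v^{-D-1}$. By dominated convergence,
\begin{equation}\label{equi}
\text{the functions $z\mapsto G(z/H)-a_H$ are uniformly bounded and equicontinuous on $\Omega$.}
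\end{equation}
Hence $a_H\ll M_H$. Cauchy's estimate at $z=1$ gives $\sigma G'(\sigma)\ll1$ as $\sigma\to0^+$.

Next take $g(v)=\theta(y+v)$ with $\theta$ a Schwartz function. We have $E_g(v)\ll v^{\lfloor D\rfloor+1}\br y^{-D-1}$ for $v\leq1$, and $E_g(v)\ll|\theta(y-v)|+v^{\lceil D\rceil-1}\br y^{-D-1}$ for $v>1$. So \eqref{taylor} gives, uniformly in $H$,
\begin{equation}\label{block}
\kappa^\theta(y):=M_H^{-1}H^{D+1}(k*\theta_H)(Hy)\ll_\theta\br y^{-D-1}.
\end{equation}

\smallskip\noindent\emph{Step 2: $b$ is small on logarithmic average.} We claim that $\sigma\sum\Re b(n)n^{-1-\sigma}\to0$ as $\sigma\to0^+$. If $\sum\Re b(n)/(n\log n)$ converges, this follows by dominated convergence. If it diverges, then $|G(\sigma)|\to\infty$, so $\sigma G'(\sigma)/G(\sigma)\to0$, and the claim follows from \eqref{euler}. By \eqref{pos} and Cauchy--Schwarz,
\begin{equation}\label{bsmall}
\sum_{n}\frac{|b(n)|}{n^{1+\sigma}}=o(1/\sigma),\qquad\text{and so}\qquad\sum_{\log n\leq v}\frac{|b(n)|}n=o(v).
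\end{equation}

\smallskip\noindent\emph{Step 3: a lower bound on the line.} Let $1/2\leq|t|\leq2$. By \eqref{equi}, there is a fixed $\eta_0\in(0,1)$ such that $|G((\eta_0+it)/H)-G(it/H)|\leq1/4$. We integrate $G'/G$ along the segment from $1/H$ to $(\eta_0+it)/H$ and use \eqref{euler} and \eqref{bsmall}. This gives $G((\eta_0+it)/H)=(1+o(1))G(1/H)$. So there is $H_0$ such that
\begin{equation}\label{lower}
|G(it/H)|\geq M_H/2\qquad(H\geq H_0,\ 1/2\leq|t|\leq2).
\end{equation}

\smallskip\noindent\emph{Step 4: one dyadic block.} Let $\phi=\chi-\chi_2$ and $\theta=\chi_{1/2}$. Then $\hat\phi$ is supported in $1/2\leq|t|\leq2$, and there the Fourier transform of $\kappa^\theta$ is $(it)^DG(it/H)/M_H$. By \eqref{block}, \eqref{lower} and Lemma \ref{wiener}, we have $\phi=\kappa^\theta*w$ with $w(y)\ll\br y^{-D-1}$, uniformly for $H\geq H_0$. After rescaling, this reads $\phi_H=M_H^{-1}H^Dk*\theta_H*w_H$.

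Put $\vartheta(y)=y\theta(y)$, so that $(uk)*\theta_H=u(k*\theta_H)-Hk*\vartheta_H$. Then \eqref{basic} and \eqref{block} give
\begin{equation}\label{piece}
((\lambda+\ee)*\phi_H)(Hy)=\big((y\kappa^\theta-\kappa^\vartheta)*w\big)(y)\ll\br y^{-D}.
\end{equation}

\smallskip\noindent\emph{Step 5: summation.} Fix a small $\eta>0$. For large $u$, choose $H=2^NH_0\in(\eta u/2,\eta u]$. Since $\chi_{H_0}-\chi_H=\sum_{0\leq j<N}\phi_{2^jH_0}$, the bound \eqref{piece} yields
\[((\lambda+\ee)*\chi_{H_0})(u)=((\lambda+\ee)*\chi_H)(u)+O(\eta^D).\]
The terms involving $\ee$ tend to $0$ as $u\to\infty$. Write $\lambda=[b]-D[\Lambda]$. By \eqref{bsmall} we have $([b]*\chi_H)(u)\to0$, and by Mertens's theorem $([\Lambda]*\chi_H)(u)=1+O(\eta)+o(1)$. As $\eta$ is arbitrary, $(\lambda*\chi_{H_0})(u)\to-D$.

Finally, Proposition \ref{regular} applies to the function $\ee*(\chi_{1/T}-\chi_{H_0})$ for each fixed $T\geq1$. It gives $(\ell*\chi_{1/T})(u)\to-D$, and Lemma \ref{smooth}(a) then shows that $\ell(u)\to-D$.
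\end{proof}

\begin{proof}[Proof of Theorems \ref{critical} and \ref{zeros}]
The first assertion of Theorem \ref{zeros} is Lemma \ref{count}. For large $H$, apply Proposition \ref{regular} to
\[\phi=\ee*\Big(\chi_{1/H}-\sum_{\gamma\text{ flat}}\chi_{H,\gamma}\Big).\]
By Lemma \ref{smooth}(b), $\lambda_0*\chi_{H,\gamma}=-e^{i\gamma u}a_{\gamma,H}(u)$ with $a_{\gamma,H}\ll1$ and $a_{\gamma,H}'\ll1/H$. Together with Lemma \ref{smooth}(a), this gives
\[\ell(u)=-\sum_{\gamma\in Z_0}\frac{m_\gamma e^{i\gamma u}}{1+i\gamma}-\sum_{\gamma\text{ flat}}\frac{a_{\gamma,H}(u)e^{i\gamma u}}{1+i\gamma}+O(1/H)\qquad(u\geq u_0(H)).\]
Let $H=H(x)$ tend to infinity so slowly that $\log x\geq u_0(H)$, and put $c_\gamma(x)=a_{\gamma,H}(\log x)$ for flat $\gamma$. In view of \eqref{pnt}, this proves (b). It also proves (a) when no ordinate is flat.

If $A\geq D+1$ and $\gamma$ is flat, then Lemma \ref{count} forces $A=D+1$ and $Z=\{\gamma\}$. By partial summation $f(n)n^{-i\gamma}$ belongs to $\CF(D,D+1)$, and Proposition \ref{flat} applied to this function completes the proof of (a). When $D\in\N$ and $A=D+1$, all the $m_\gamma$ are integers, and Theorem \ref{critical} follows.
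\end{proof}

\section{Proof of Theorem \ref{uniform}}

Here implied constants may depend on $D$, $A$, $\alpha$ and $\eps$, but not on $f$. Put $U=\log x$. We may assume that $U$ is large. Fix $0<\eta<(1-\alpha)/2$ with $(A+D+1)\eta\leq\eps$, and set
\[H=U^{\alpha+\eta},\quad V=U^{1-\eta},\quad T=U^{A-1},\quad\kappa=\eta/10,\quad\CR=KU^{1-A+D\alpha+\eps}.\]
Call $t\in[-2T,2T]$ \emph{exceptional} if
\[\Big|\sum_{H<\log n\leq W}\frac{\Lambda_f(n)}{n^{1+it}\log n}\Big|>\kappa\log U\qquad\text{for some }W\in[H,U].\]
Let $t_1,\dots,t_I$ be a maximal set of exceptional points with mutual distances at least $1/H$.

\begin{lemma}\label{few}
We have $I\leq2D^2/\kappa^2$.
\end{lemma}

\begin{proof}
For suitable $W_j\in[H,U]$ and $z_j$ with $|z_j|=1$,
\[I\kappa\log U\leq D\sum_{H<\log n\leq U}\frac{\Lambda(n)}{n\log n}\Big|\sum_{j\leq I}z_jn^{-it_j}1_{\log n\leq W_j}\Big|.\]
If $1/H\leq|t|\leq4T$ and $W\geq H$, then the prime number theorem gives
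\[\sum_{H<\log n\leq W}\frac{\Lambda(n)}{n^{1+it}\log n}=\int_H^W\frac{e^{-itv}}v\dee v+O(1)\ll1.\]
By Cauchy--Schwarz, $(I\kappa\log U)^2\leq D^2(\log U)(I\log U+O(I^2))$. The lemma follows, since $U$ is large.
\end{proof}

Define
\[\Psi=\chi_{1/T}*(\delta-\chi_{H,t_1})*\dots*(\delta-\chi_{H,t_I}).\]
If $\hat\Psi(t)\neq0$, then $|t|\leq2T$ and $t$ is not exceptional. We also have $|\hat\Psi(t)|\leq\hat\chi(t/T)$, and $\int\br{u/H}^N|\Psi(u)|\dee u\ll_N1$ for every $N\geq0$.

\begin{lemma}\label{halasz}
Let $\rho$ be a smooth function on $[0,\infty)$ with $|\rho(v)|\leq e^{-v/U}$ and with total variation at most $2$. Put
\[\beta=\sum_{\log n>H}\frac{\rho(\log n)\Lambda_f(n)}{n\log n}\,\delta_{\log n}.\]
Then $\|(\exp\beta)*\Psi\|_1\ll U^{\eta/2}$.
\end{lemma}

\begin{proof}
The part of $\beta$ on $(U,\infty)$ has total variation $O(1)$, so we may discard it. Put $W_i=\min\{2^iH,U\}$. Let $\beta_i$ be the part of $\beta$ on $(W_i,W_{i+1}]$, and let $E_i=\exp(\beta_0+\dots+\beta_{i-1})$, with $E_0=\delta$. Since $\|\beta_i\|_1\ll1$, the difference $E_{i+1}-E_i$ is the convolution of $E_i*\beta_i$ with a measure of total variation $O(1)$. There are $O(\log U)$ blocks, so it suffices to prove that $g=E_i*\beta_i*\Psi$ satisfies $\|g\|_1\ll U^{4\kappa}$.

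By partial summation, $|\hat E_i(t)|\leq U^{3\kappa}$ whenever $\hat\Psi(t)\neq0$. By Lemma \ref{smooth}(a), $|\beta_i|$ has mass $O(1/(TW_i))$ on intervals of length $1/T$. So $\beta_i*\chi_{1/T}$ has supremum $O(1/W_i)$ and $L^1$ norm $O(1)$. Plancherel's theorem now gives
\[\|g\|_2\leq U^{3\kappa}\|\beta_i*\chi_{1/T}\|_2\ll U^{3\kappa}W_i^{-1/2}.\]
By Cauchy--Schwarz, the range $|u|\leq U^{2\kappa}W_i$ contributes $O(U^{4\kappa})$ to $\|g\|_1$. On the other hand, $\int e^{v/W_i}\dee|E_i*\beta_i|(v)\ll U^{eD}$, and so $\int\br{u/W_i}^N|g(u)|\dee u\ll_NU^{eD}$. Taking $N\geq eD/(2\kappa)$ shows that the remaining range contributes $O(1)$.
\end{proof}

From now on let $\sigma=1/U$, $d=\lceil2A/\eta\rceil$ and $\varpi(u)=(u/U)^{d-1}e^{-u/U}$.

\begin{proposition}\label{minor}
We have $\|(\varpi\lambda)*\ee_\sigma*\Psi^{*d}\|_\infty\ll\CR$.
\end{proposition}

\begin{proof}
Put $F(s)=L(1+s,f)$. To a series $X(s)=\sum x_nn^{-1-s}$ that converges absolutely for $\Re s>0$, we attach the measure $X^\flat=\sum x_nn^{-1-\sigma}\delta_{\log n}$. Then $(XY)^\flat=X^\flat*Y^\flat$ and
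\[(X^\flat*\ee_\sigma)(u)=e^{-(1+\sigma)u}\sum_{n\leq e^u}x_n.\]
Let $1\leq j\leq d$. The quotient $F^{(j)}/F$ is a linear combination of products of terms $(F'/F)^{(i-1)}$, in each of which the indices $i$ add up to $j$. Since $|\Lambda_f|\leq D\Lambda$, it follows that
\begin{equation}\label{quot}
\Big\|\Big(\frac{F^{(j)}}F(s+\tau)\Big)^\flat\Big\|_1\ll(\sigma+\tau)^{-j}\qquad(0\leq\tau\leq1).
\end{equation}

Let $B=\lceil A\rceil$ and $1\leq r\leq B$. We apply Lemma \ref{halasz} with $\rho(v)=-e^{-v/U}$ and with $\rho(v)=e^{-v/U}(e^{-rv/V}-1)$. The omitted prime powers, those with $\log n\leq H$, contribute a convolution factor of total variation $O(H^D)$ in the first case. In the second case this factor has total variation $e^{O(H/V)}\ll1$. Thus
\begin{equation}\label{divide}
\|(1/F)^\flat*\Psi\|_1\ll H^DU^{\eta/2},\qquad\Big\|\Big(\frac{F(s+r/V)}{F(s)}\Big)^\flat*\Psi\Big\|_1\ll U^{\eta/2}.
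\end{equation}

Now consider the finite difference
\[\Delta(s)=\sum_{r=0}^B(-1)^r\binom BrF(s+r/V)=\sum_{n\geq1}\frac{f(n)(1-n^{-1/V})^B}{n^{1+s}}.\]
The function $v^j(1-e^{-v/V})^B$ and its derivative are
\[\ll\br v^j\min\{1,\br v/V\}^B\leq\br v^{j+A}V^{-A}.\]
So \eqref{small} and partial summation give
\begin{equation}\label{diff}
\|(\Delta^{(j)})^\flat*\ee_\sigma\|_\infty\ll KV^{-A}\sup_{u\geq0}\br u^je^{-u/U}\ll KU^jV^{-A}.
\end{equation}
We write $F^{(j)}/F=X_j+Y_j$, where
\[X_j=\frac{\Delta^{(j)}}F,\qquad Y_j(s)=\sum_{r=1}^B(-1)^{r-1}\binom Br\frac{F^{(j)}}F(s+r/V)\,\frac{F(s+r/V)}{F(s)}.\]
By \eqref{quot}, \eqref{divide} and \eqref{diff},
\begin{align*}
\|X_j^\flat*\ee_\sigma*\Psi\|_\infty&\ll KU^jV^{-A}H^DU^{\eta/2}\leq U^{j-1}\CR,\\
\|Y_j^\flat*\Psi\|_1&\ll V^jU^{\eta/2}\leq U^{j(1-\eta/2)}.
\end{align*}

The series $(F'/F)^{(d-1)}$ is a linear combination of products $\prod_{i=1}^mF^{(j_i)}/F$ with $j_i\geq1$ and $j_1+\dots+j_m=d$. Each such product equals
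\[\prod_{i=1}^mY_{j_i}+\sum_{h=1}^m\Big(\prod_{i<h}Y_{j_i}\Big)X_{j_h}\prod_{i>h}\frac{F^{(j_i)}}F.\]
We pass to measures and convolve with $\ee_\sigma*\Psi^{*d}$. As $m\leq d$, every factor can be given its own copy of $\Psi$. The first product then has supremum $\ll U^{d(1-\eta/2)}\leq U^{d-A}\leq U^{d-1}\CR$. In each of the other terms we use the supremum bound for $X_{j_h}$ and the $L^1$ bounds for the remaining factors, and we again obtain $O(U^{d-1}\CR)$. Since $((F'/F)^{(d-1)})^\flat=(-1)^dU^{d-1}\varpi\lambda$, the proposition follows.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{uniform}]
Expanding the product that defines $\Psi$, we find
\[(\chi^{*d})_{1/T}=\Psi^{*d}+\sum_{j\leq I}\chi_{H,t_j}*\nu_j,\qquad\text{with }\|\nu_j\|_1\ll1.\]
Convolve this identity with $(\varpi\lambda)*\ee_\sigma$, and note that $\varpi\ll1$ on $[0,\infty)$ and $1/T\leq\CR$. Proposition \ref{minor} and Lemma \ref{smooth} give, for $U/2\leq u\leq2U$,
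\[\sum_{n\leq e^u}\Lambda_f(n)\Big(\frac{\log n}U\Big)^{d-1}=\sum_{j\leq I}\int_{-\infty}^ue^{(1+\sigma+it_j)v}a_j(v)\dee v+O(e^u\CR),\]
where $a_j^{(r)}\ll_rH^{-r}$. We remove the weight by partial summation on $[U/2,\log y]$. For $|\log y-U|\leq U^\alpha$, this gives
\[\sum_{p\leq y}f(p)\log p=\sum_{j\leq I}\int_{U-2U^\alpha}^{\log y}e^{(1+it_j)v}b_j(v)\dee v+O(y\CR).\]
Here $b_j=a_j/\varpi$ satisfies $b_j^{(r)}\ll_rH^{-r}$ on $[U/2,2U]$. The range $v<U-2U^\alpha$ has been absorbed in the error term, since it contributes $O(ye^{-U^\alpha})$.

Let $Q=\lceil A/\eta\rceil$. The Vandermonde matrix $((iq)^r)_{0\leq q,r<Q}$ is invertible. So there are $c_{j,q}\ll1$ such that $b_j(v)+\sum_{0\leq q<Q}c_{j,q}e^{iqv/H}$ vanishes to order $Q$ at $v=U$. By Taylor's theorem, this function is $O(U^{-\eta Q})=O(U^{-A})$ for $|v-U|\leq2U^\alpha$. With $\gamma_{j,q}=t_j+q/H$, we obtain
\[\sum_{p\leq y}f(p)\log p=-\sum_{j,q}c_{j,q}\frac{y^{1+i\gamma_{j,q}}}{1+i\gamma_{j,q}}+O(y\CR).\]
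There are at most $2D^2Q/\kappa^2$ terms, and $|\gamma_{j,q}|\leq2T+1\leq U^A$. The theorem now follows from \eqref{pnt}.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

Fix a smooth non-increasing function $\xi$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $X\leq Y$, put $\xi_{X,Y}(v)=\xi(v/Y)-\xi(v/X)$. This function takes values in $[0,1]$, is supported in $[X,2Y]$, and equals $1$ on $[2X,Y]$.

Both examples are built in stages. A stage adds $a(\log n)\Lambda(n)$ to $\Lambda_f(n)$, where $a$ is supported in an interval $[W,X]$ far beyond those used earlier. In the notation of Lemma \ref{discrete}, this replaces $k$ by $k*\exp\beta$, and so it leaves $k(u)$ unchanged for $u<W$.

\begin{proof}[Proof of part (a)]
Start with $\Lambda_f=-D\Lambda$. Then $k$ decays faster than any power of $u$, by the prime number theorem, and $\Phi$ vanishes to order $D$ at $0$. Each stage preserves these two properties, because $\exp\beta$ has finite exponential moments.

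At a given stage take $a=\xi_{W,3W}$ with $W$ large. Implied constants may depend on the earlier stages, but not on $W$. The $D$-fold primitive $k_D$ of $k$ decays faster than any power, by the vanishing of $\Phi$. Therefore
\[k*\beta^\circ=k_D*(a(v)/v)^{(D)}\ll W^{-D-1}\br{u/W}^{-D-1}.\]
We have $\exp\beta^\circ-\delta=\beta^\circ*\nu$ with $\int e^{v/W}\dee|\nu|(v)\ll1$, so the same bound holds for $k*\exp\beta^\circ-k$.

For $W\leq u\leq W^2$, Lemma \ref{discrete} and the bound $\sum_{n\leq e^u}|f(n)|/n\ll u^D$ show that $k*(\exp\beta-\exp\beta^\circ)\ll u^{-D-1}$. For $u>W^2$ the same estimate follows from the decay of $k$, since $\int e^{v/W}\dee(|\exp\beta|+|\exp\beta^\circ|)\ll1$. So the stage changes $k(u)$ by $O(u^{-D-1}1_{u\geq W})$. At stage $i$, choose $W=W_i\geq12W_{i-1}$ so large that this change is at most $2^{-i}\omega(e^u)u^{-D-1}$.

The limiting function $f$ lies in $\CF(D)$ and has partial sums of the required size. By the prime number theorem, $\ell(u)=1-D+o(1)$ on $[5W_i/2,3W_i]$, while $\ell(u)=-D+o(1)$ on $[7W_i,8W_i]$. The averages of a trigonometric polynomial over intervals of growing length converge to a single value. So $\ell$ is not a trigonometric polynomial plus $o(1)$, and \eqref{pnt} finishes the proof.
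\end{proof}

\begin{proof}[Proof of part (b)]
We place, at a large height $t$, a near-zero of order $D$ with $2J+1$ slightly deeper dips around it. These dips hide a later oscillation of $f(p)$ from the partial sums of $f$.

Put $q=J+1$, and consider the normalized Fej\'er kernel
\[P(v)=\Big|\frac1q\sum_{0\leq j<q}e^{ijv}\Big|^2=\sum_{|j|<q}p_je^{ijv}.\]
Then $0\leq P\leq1$ and $p_j\geq q^{-2}$. Fix an integer $r>\max\{A,D+2\}$. Let $\eta>0$ be sufficiently small in terms of $D$, $A$, $\alpha$ and $r$, and put $\eps=D\eta/(4q^2)$. For large $U$, set
\[H=U^\alpha/10,\qquad R=U^\eta,\qquad W=U^{\eta/(2q^2)},\qquad t=U^{A-1-\eps}H^{-D}.\]
We have $t/\max\{1,H^{A-D-1}\}\gg U^{c_0-\eps}$, where $c_0=\min\{A-1-D\alpha,(A-1)(1-\alpha)\}>0$. So for small $\eta$,
\begin{equation}\label{params}
\begin{gathered}
W\leq H,\qquad RH\leq U^{1-\eta},\qquad W^DR^{-D/q^2}=U^{-2\eps},\\
W^DR^r\max\{1,H^{A-D-1}\}\ll tU^{-\eps}.
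\end{gathered}
\end{equation}
Define $a(v)=e^{itv}(a_1(v)+a_2(v))$, where
\[a_1(v)=-D\xi_{W,H}(v)-D\xi_{H,RH}(v)P(v/H),\qquad a_2(v)=D\xi_{U/4,2U}(v)P(v/H).\]
Then $|a|\leq D$, and $a$ is supported in $[W,4U]$. We claim that
\begin{equation}\label{claim}
(\ee*\exp\beta)(u)=\ee(u)+O(U^{-\eps}u^{-A}1_{u\geq W}).
\end{equation}

By Lemma \ref{discrete}, we may replace $\beta$ by $\beta^\circ$. Write $\exp\beta^\circ=\delta+e^{itv}(g_1+g_2)$, where $\delta+g_1=\exp(a_1/v)$ and $g_2=(\delta+g_1)*(\exp(a_2/v)-\delta)$. Both $g_1$ and $g_2$ are smooth and supported in $[W,\infty)$. One integration by parts in the convolution with $\ee$ gains a factor $1/t$, so \eqref{claim} will follow from
\begin{equation}\label{gbound}
|g_m(v)|+|g_m'(v)|\ll tU^{-\eps}v^{-A}\qquad(m=1,2).
\end{equation}

The Fourier transform of $\xi_{X,Y}(v)/v$ is $I_{X,Y}(\tau)=\int_X^Y\Xi(z\tau)\dee z/z$, where $\Xi=-\widehat{\xi'}$ is a Schwartz function with $\Xi(0)=1$. Hence
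\[I_{X,Y}(\tau)=\log\frac{|\tau|+1/X}{|\tau|+1/Y}+O(1),\qquad I_{X,Y}^{(h)}(\tau)\ll_h(|\tau|+1/Y)^{-h}\quad(h\geq1).\]
Moreover, for $X\geq1$, the function $I_{X,Y}$ and all its derivatives decay rapidly in $|\tau|\geq1/2$, uniformly in $X$ and $Y$. The Fourier transform of $\delta+g_1$ is
\[G(\tau)=\exp\Big(-DI_{W,H}(\tau)-D\sum_{|j|<q}p_jI_{H,RH}(\tau-j/H)\Big).\]
Since $|\tau-j/H|+1/(RH)\gg(|\tau|+1/H)/R$, we obtain
\begin{gather}
G(\tau)\ll\min\{1,W^D(|\tau|+1/H)^D\},\qquad G^{(h)}(\tau)\ll_h|G(\tau)|R^h(|\tau|+1/H)^{-h},\label{symbol}\\
G(\tau)\ll(W/H)^DR^{-D/q^2}=U^{-2\eps}H^{-D}\quad\text{if }|\tau-j/H|\leq1/(RH)\text{ for some }|j|<q.\label{dips}
\end{gather}

To bound $g_1$, note that $\hat g_1-G\hat\chi=(G-1)(1-\hat\chi)-\hat\chi$ lies in a bounded set of Schwartz functions. It therefore contributes $O(v^{-A})$ to $g_1$ and $g_1'$. We estimate the inverse Fourier transform of $G\hat\chi$ by \eqref{symbol}. If $v\geq H$, then $r$ integrations by parts give $O(W^DR^rH^{r-D-1}v^{-r})$. If $1\leq v\leq H$, we split the integral using $\hat\chi(v\tau)$. The part with $|\tau|\leq2/v$ is estimated trivially, and the other part by $r$ integrations by parts. This gives $O(W^DR^rv^{-D-1})$. The same bounds hold after multiplying $G\hat\chi$ by $\tau$. Thus
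\[v^A(|g_1(v)|+|g_1'(v)|)\ll W^DR^r\max\{1,H^{A-D-1}\},\]
and \eqref{params} proves \eqref{gbound} for $m=1$.

Next, $g_2=g*\nu$, where $g=(\delta+g_1)*(a_2/v)$ and $\int e^{v/U}\dee|\nu|(v)\ll1$. We have
\[\hat g(\tau)=DG(\tau)\sum_{|j|<q}p_jI_{U/4,2U}(\tau-j/H),\]
with $I_{U/4,2U}^{(h)}(\tau)\ll_{h,N}U^h\br{U\tau}^{-N}$ and $G^{(h)}\ll_hU^h|G|$. So, for every $N$,
\[\br{v/U}^r(|g(v)|+|g'(v)|)\ll_N\sum_{|j|<q}\int\br\tau|G(\tau)|\br{U(\tau-j/H)}^{-N}\dee\tau.\]
The range $|\tau-j/H|>1/(RH)$ is negligible for large $N$, because $U/(RH)\geq U^\eta$. By \eqref{dips}, the right side is $\ll U^{-1-2\eps}H^{-D}=tU^{-A-\eps}$. The same bound passes to $g_2$. This proves \eqref{gbound} for $m=2$, and with it \eqref{claim}.

Now start with $\Lambda_f=0$, and carry out stages with $U=U_1,U_2,\dots$. Before stage $i$ the measure $[f]$ has finite exponential moments. By \eqref{claim}, the stage therefore changes $k(u)$ by $O(U_i^{-\eps}\br u^{-A})$, with a constant that depends on the earlier stages but not on $U_i$. If the $U_i$ grow fast enough, then the supports of the functions $a$ are disjoint and this change is at most $2^{-i}\br u^{-A}$. The limiting function $f$ then belongs to $\CF(D,A)$.

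Finally, let $U=U_i$ and $x=e^U$. On $[U/2,2U]$ we have $a(v)=De^{itv}P(v/H)$. The prime number theorem and an integration by parts give
\[e^{-u}\sum_{p\leq e^u}f(p)\log p=\frac{De^{itu}}{1+it}\big(P(u/H)+O(1/H)\big)\qquad(|u-U|\leq U^\alpha=10H).\]
This range contains points $u_h=u_0+2\pi Hh/q$ for $1\leq h\leq q$, with $u_0\in2\pi H\Z$. Here $P(u_h/H)=0$ for $h\leq J$, and $P(u_{J+1}/H)=1$.

Let $S(u)=\sum_{j\leq J}c_je^{i\gamma_ju}$ be arbitrary. The sequence $S(u_h)$ satisfies a linear recurrence of order $J$ whose characteristic roots have modulus $1$. Hence $|S(u_{J+1})|\leq2^J\max_{1\leq h\leq J}|S(u_h)|$. It follows that
\[\CE_J(f,x,\alpha)\gg1/t\asymp(\log x)^{-(A-1-D\alpha)+\eps}.\qedhere\]
\end{proof}

\end{document}
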